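\documentclass[aps,preprint,amsmath,amssymb]{revtex4-1}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\pf}{\noindent\textit{Proof.} }
\newcommand{\epf}{\hfill$\square$\medskip}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\R}{\mathcal{R}}

\begin{document}

\title{Universality of Induced Waveform Transitions of Dissipative Solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Transitions between coexisting dissipative solitons induced by a real potential are studied analytically for the one-dimensional cubic-quintic complex Ginzburg-Landau equation with linear absorption below the Maxwell value. It is proved that any linearly stable stationary or moving soliton can be sent into the basin of any attractor, whether stationary, pulsating, or chaotic. For sufficiently weak diffusion the same is proved for every finite-energy input that does not decay on its own. In that regime all transitions between nonzero attractors are possible and invertible, as Kochetov and Tuz asserted on numerical grounds. Unstable waveforms can be prepared as well, with any accuracy. It is also shown that two sufficiently strong potential wells at fixed positions are enough to perform all these transitions.
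\end{abstract}

\maketitle

\section{\label{intr}Introduction}
The cubic-quintic complex Ginzburg-Landau equation (CGLE) is a basic model of nonlinear optics and pattern formation \cite{AK}. Its localized solutions, known as dissipative solitons, include plain, composite, and moving pulses \cite{Afanasjev}, as well as pulsating, chaotic, and exploding ones \cite{DB,AST}. Several of them often coexist for the same coefficients.

A real potential, such as a modulation of the refractive index, can turn one waveform into another. Kochetov and Tuz \cite{KT} found numerically that one or three potential wells convert a plain pulse into a composite pulse, a pulsating soliton, or several pulses. From such examples they asserted that a potential of finite support can induce a transition between any two basins of attraction. Later simulations produced all transitions among plain, composite, and moving pulses for one set of coefficients \cite{Mutual}, logic gates \cite{Gates}, and transformations of vortices \cite{Vortex}. To our knowledge, the assertion itself has not been proved.

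Rigorous results on multiplicative control concern other situations. Conservative nonlinear Schr\"odinger equations can be steered approximately between states of equal norm \cite{BCP,Nersesyan}. For a CGLE with a single power nonlinearity, Zeng and Zhang \cite{ZZ} proved approximate controllability to zero and to a family of modulations of the input. Their control is complex and acts directly as gain or loss. A real potential supplies no energy, so the energy of the new waveform must be drawn from the nonlinear gain of the medium.

In this paper we treat real potentials, assuming that the linear absorption is below the Maxwell value. This holds for all coefficients used in Refs.~\cite{KT,Mutual}. We prove that an input which can be spread into a wide plateau can be converted into every waveform of every attractor (Theorem~\ref{t1}). Such inputs include all linearly stable stationary and moving solitons (Theorem~\ref{t2}). For weak diffusion they include all states that do not decay (Theorem~\ref{t3}), which proves the assertion of Ref.~\cite{KT} for all nonzero attractors in that regime. Two wells of the shape used there suffice (Theorem~\ref{t4}). No explicit knowledge of the solitons is needed.

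Section~\ref{mod} describes the model. Section~\ref{an} develops the method and then treats the outputs (Sec.~\ref{out}), the inputs (Secs.~\ref{steady} and \ref{chaos}), and the form of the potential (Sec.~\ref{wells}). Section~\ref{concl} collects the conclusions and the cases that remain open.

\section{\label{mod}Model of controlled dissipative solitons}
On the line $x\in\mathbb{R}$ we study the equation
\begin{equation}
\label{cgle}
\ii\Psi_z+\ii\delta\Psi+\Big(\frac D2-\ii\beta\Big)\Psi_{xx}+(1-\ii\varepsilon)|\Psi|^2\Psi-(\nu-\ii\mu)|\Psi|^4\Psi+Q(x,z)\Psi=0 .
\end{equation}
The absorption $\delta$, diffusion $\beta$, cubic gain $\varepsilon$, and quintic loss $\mu$ are positive. The coefficients $D\ne0$ and $\nu$ may have either sign, and $Q$ is real and bounded. With $b=D/2$ and $\alpha=\beta+\ii b$, the equation becomes $\G[\Psi]=\ii Q\Psi$, where
\begin{gather*}
\G[U]=U_z-\alpha U_{xx}-f(|U|^2)U,\\
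f(\rho)=g(\rho)+\ii(\rho-\nu\rho^2),\qquad g(\rho)=-\delta+\varepsilon\rho-\mu\rho^2 .
\end{gather*}
Throughout the paper we assume the Maxwell condition
\begin{equation}
\label{max}
\delta<\delta_M=\frac{3\varepsilon^2}{16\mu}.
\end{equation}
The coefficients in Refs.~\cite{KT,Mutual} all satisfy $\delta<\delta_M/2$. Under \eqref{max}, $g(a^2)$ has two positive zeros $a_-<a_+$, and $G(a)=\int_0^a g(s^2)s\,ds$ is positive at $a_+$. The gain is largest at $a_*=\sqrt{\varepsilon/2\mu}\in(a_-,a_+)$.

For smooth $U$, with $\rho=|U|^2$ and $F(\rho)=2\rho g(\rho)$, we have
\begin{equation}
\label{bal}
2\re(U^*\G[U])=\rho_z-2\partial_x\re(\alpha U^*U_x)+2\beta|U_x|^2-F(\rho).
\end{equation}
This expression vanishes on solutions of Eq.~\eqref{cgle}, whatever the potential. Let $\|\cdot\|$ be the norm of $L^2(\mathbb{R})$. The energy $E=\|\Psi\|^2$ then obeys
\begin{equation}
\label{en}
E'=-2\beta\|\Psi_x\|^2+\int F(|\Psi|^2)\,dx\le2\Big(\frac{\varepsilon^2}{4\mu}-\delta\Big)E .
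\end{equation}

We work in the energy class $C([0,Z];L^2)\cap L^2(0,Z;H^1)$. Since $\|\Psi\|_\infty^2\le\|\Psi\|\|\Psi_x\|$, Eq.~\eqref{en} bounds $\int_0^Z\|\Psi\|_\infty^4dz$. By Duhamel's formula and Gronwall's inequality, solutions with $H^1$ data are therefore global and bounded on finite intervals. They are smooth for smooth compactly supported data and potentials. Lemma~\ref{l1} below gives uniqueness and extends the solutions continuously to all inputs $\Psi_0\in L^2$.

Let $S_z$ denote the free evolution ($Q=0$). An \textit{attractor} is a nonempty set $\mathcal{A}\subset L^2$ that satisfies $S_z\mathcal{A}=\mathcal{A}$ for $z\ge0$ and whose basin, the set of inputs with $\operatorname{dist}(S_z\Psi_0,\mathcal{A})\to0$, is open. It is \textit{nonzero} if its distance from $0$ is positive. Nothing is assumed about the dynamics on $\mathcal{A}$.

An \textit{output} of $\Psi_0$ is a state $\Psi(Z)$ obtained from $\Psi(0)=\Psi_0$ with some $Z>0$ and some real $Q\in C_c^\infty(\mathbb{R}\times(0,Z))$. We write $\R(\Psi_0)$ for the closure of the set of outputs in $L^2_{\rm loc}$. The input $\Psi_0$ is called \textit{switchable} if the constant $a_*$ belongs to $\R(\Psi_0)$.

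Some inputs are not switchable. The inequality $\int|\Psi|^4dx\le\|\Psi\|^3\|\Psi_x\|/\sqrt3$ \cite{Nagy} and Eq.~\eqref{en} give
$$
E'\le2E\Big(\frac{\varepsilon^2E^2}{12\beta}-\delta\Big).
$$
Thus an input with $E<\sqrt{12\beta\delta}/\varepsilon$ decays under every real potential. In particular, the zero attractor must be excluded as a starting point.

\section{\label{an}Analysis of induced transitions}
We prescribe a path of waveforms first and find the potential afterwards, as in inverse engineering of matter waves \cite{FF,MG}. Here the path only has to satisfy an inequality, because diffusion makes a fine real grating act as an absorber. We call $U$ an \textit{admissible path} if it is bounded on $\mathbb{R}\times[0,Z]$, continuous in $z$ with values in $L^2_{\rm loc}$, smooth for $z>0$, and
\begin{equation}
\label{adm}
\re(U^*\G[U])\le0 .
\end{equation}
The first three lemmas show that such paths can be followed.

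\begin{lemma}\label{l1}
Let $\zeta=1$ or $\zeta=e^{-|x|}$. Let $\Psi$ and $U$ belong to the energy class, with $\G[\Psi]=\ii Q\Psi$ and $\G[U]=\ii QU+r_0+\partial_xr_1$, where $r_0,r_1$ are square integrable. Then, for $0\le z\le Z$,
\begin{equation}
\label{stab}
\|\zeta(\Psi-U)(z)\|^2\le C\Big[\|\zeta(\Psi-U)(0)\|^2+\int_0^Z\big(\|\zeta r_0\|^2+\|\zeta r_1\|^2\big)dz\Big].
\end{equation}
The constant depends only on the coefficients and on upper bounds for $Z$ and $\int_0^Z\|U\|_\infty^4dz$. It does not depend on $Q$.
\end{lemma}
\pf Put $w=\Psi-U$. Pointwise,
$$
\re\big\{w^*[f(|\Psi|^2)\Psi-f(|U|^2)U]\big\}\le C(1+|U|^4)|w|^2 .
$$
Indeed, if $|\Psi|$ exceeds a large multiple of $1+|U|$, the term $-\mu|\Psi|^6$ makes the left side negative. Otherwise the mean value theorem applies. Multiply the equation for $w$ by $\zeta^2w^*$, integrate, and take the real part. The potential drops out. Since $|\zeta'|\le\zeta$, the terms linear in $w_x$ are absorbed by $\beta\|\zeta w_x\|^2$. Gronwall's inequality gives \eqref{stab}. \epf

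The next lemma is a spatial version of Kapitza's averaging \cite{LL}.

\begin{lemma}\label{l2}
Let $U$ be smooth with compact support in $\mathbb{R}\times[0,Z]$, and let $\G[U]=R+r_0+\partial_xr_1$ with $R,r_0,r_1$ square integrable. Suppose that $\re(U^*R)\le0$ and that $R=0$ almost everywhere on $\{U=0\}$. For each $\eta>0$ there is a real $Q\in C_c^\infty(\mathbb{R}\times(0,Z))$ such that all solutions of Eq.~\eqref{cgle} satisfy \eqref{stab} at $z=Z$, with $\eta$ added to the right side.
\end{lemma}
\pf Since $\re(R/U)\le0$ and $\re(1/\alpha)>0$, we can write
$$
R=\Big(\ii Q_0-\frac{W^2}{2\alpha}\Big)U
$$
with real $Q_0\in L^2$ and $W\in L^4$ for the measure $|U|^2dx\,dz$. Changing $r_0$ by an arbitrarily small amount in $L^2$, we may take $Q_0,W\in C_c^\infty(\mathbb{R}\times(0,Z))$. Set
$$
Q_n=Q_0+nW\cos nx,\qquad U_n=U\Big(1+\frac{\ii W\cos nx}{\alpha n}\Big).
$$
Then $U_n=U$ at $z=0$ and $z=Z$. On substitution the terms of order $n$ cancel, leaving
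$$
\G[U_n]-\ii Q_nU_n=r_0+\partial_xr_1+2\ii(WU)_x\sin nx+\frac{W^2U}{2\alpha}\cos2nx+O(1/n).
$$
Each oscillating term has the form $\tilde r_0+\partial_x\tilde r_1$ with $\tilde r_0,\tilde r_1=O(1/n)$ in $L^2$. Apply Lemma~\ref{l1} to $U_n$ with $n$ large. \epf

\begin{lemma}\label{l3}
(a) If $\Phi\in\R(\Psi_0)$ and $|\tilde\Phi|\le|\Phi|$, then $\tilde\Phi\in\R(\Psi_0)$.

(b) If $\Phi\in\R(\Psi_0)\cap L^2$, then $\Phi$ is a limit of outputs in $L^2(\mathbb{R})$, and $\R(\Phi)\subset\R(\Psi_0)$.

(c) If $U$ is an admissible path and $U(0)\in\R(\Psi_0)$, then $U(Z)\in\R(\Psi_0)$.
\end{lemma}
\pf Let $\R_2$ be the closure of the outputs in $L^2(\mathbb{R})$. It contains $\Psi_0$. By Lemma~\ref{l1} and concatenation of potentials, it contains all outputs of its own elements.

Take $\Phi\in\R_2$ and $p,\psi\in C_c^\infty(\mathbb{R})$ with $\re p\le0$. For $U=e^{pz/\tau}\psi$ on $0\le z\le\tau$ we have $\G[U]=pU/\tau+r_0$, with $\|r_0\|$ bounded uniformly in $\tau$. Apply Lemma~\ref{l2} with $\zeta=1$ and input $\Phi$. Its constant is independent of $\psi$ once $\tau\le1$ and $\tau\|\psi\|_\infty^4\le1$. Letting $\tau,\eta\to0$ and then $\psi\to\Phi$ gives $e^p\Phi\in\R_2$. (For imaginary $p$ this is the usual phase imprinting; see Ref.~\cite{DN}.) Every measurable $m$ with $|m|\le1$ is an almost-everywhere limit of such functions $e^p$. Hence $m\R_2\subset\R_2$.

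If outputs $\Psi_n$ tend to $\Phi$ in $L^2_{\rm loc}$, then $m1_{[-L,L]}\Psi_n\to m1_{[-L,L]}\Phi$ in $L^2$, so the limit lies in $\R_2$. Letting $L\to\infty$ proves (a) and (b).

For (c), take a smooth cutoff $0\le\chi\le1$ that equals $1$ for $|x|\le L$ and $0$ for $|x|\ge L+1$. Then $\G[\chi U]=\chi\G[U]+r_0+\partial_xr_1$, where
$$
r_0=\alpha\chi''U+\chi U\big[f(|U|^2)-f(|\chi U|^2)\big],\qquad r_1=-2\alpha\chi'U .
$$
These errors are supported in $L\le|x|\le L+1$ and bounded uniformly in $L$. The derivatives of a smooth function vanish almost everywhere on its zero set, so $R=\chi\G[U]$ meets the conditions of Lemma~\ref{l2}. Apply that lemma on $[\tau,Z]$ with $\zeta=e^{-|x|}$ and input $\chi U(0)\in\R_2$. Let $\tau,\eta\to0$ and then $L\to\infty$. \epf

Real solutions of the bistable equation
\begin{equation}
\label{rd}
a_z=\beta a_{xx}+g(a^2)a,\qquad0\le a\le a_+,
\end{equation}
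are admissible paths. We use the following classical result \cite{AW,FM}. Since $G(a_+)>0$, for every $h\in(a_-,a_+)$ there is a number $\ell(h)$ such that the solution with $a(0)=h1_I$ tends to $a_+$ locally uniformly whenever the interval $I$ has length at least $\sqrt\beta\,\ell(h)$. By scaling, $\ell$ is independent of $\beta$. If $G(h)>0$, one may take
\begin{equation}
\label{ell}
\ell(h)=\sqrt2\int_0^h\frac{da}{\sqrt{G(h)-G(a)}} .
\end{equation}

\begin{lemma}\label{l4}
Let $h\in(a_-,a_+)$. If some $\Phi\in\R(\Psi_0)$ satisfies $|\Phi|\ge h$ on an interval of length $\sqrt\beta\,\ell(h)$, then $\Psi_0$ is switchable. The switchable inputs form an open subset of $L^2$, invariant under translations and phase rotations.
\end{lemma}
\pf Lemma~\ref{l3} and the quoted result place $h1_I$, then $a_+$, and then $a_*$ in $\R(\Psi_0)$. The invariance follows from the symmetries of Eq.~\eqref{cgle}.

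For openness, take a closed interval $I$ of length $\sqrt\beta\,\ell(a_*)$. The solution of Eq.~\eqref{rd} starting from $a_*1_I$ exceeds $a_*$ on $I$ at some $z>0$. At this $z$ the flow of Eq.~\eqref{rd} is continuous from $L^2$ to $L^\infty$, by comparison with the heat kernel. So the solution starting from $\min(|\Phi|,a_*)$ also exceeds $a_*$ on $I$, for all $\Phi$ in an $L^2$ ball around $a_*1_I$. All these $\Phi$ are switchable. By Lemma~\ref{l3}, some potential sends a given switchable input into this ball. By Lemma~\ref{l1}, it does the same for nearby inputs. \epf

\subsection{\label{out}Transitions to arbitrary waveforms}
A switchable input can reproduce whatever any other input produces, up to an explicit factor that tends to one with the propagation distance.

\begin{theorem}\label{t1}
Let $\Psi_0$ be switchable. Let $\Phi$ be any finite-energy solution of Eq.~\eqref{cgle} on $[0,Z]$, with any bounded real potential. Then
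\begin{equation}
\label{tanh}
\tanh(\delta_MZ)\,\Phi(Z)\in\R(\Psi_0).
\end{equation}
If a finite-energy solution $\Phi$ exists for all $z\le0$, then $\Phi(0)$ is an $L^2$ limit of outputs of $\Psi_0$. In particular, $\Psi_0$ has an output in the basin of every attractor.
\end{theorem}
\pf By Lemma~\ref{l1} we may assume that $\Phi(0)$ and its potential are smooth and compactly supported. We mix the intensity and current of $\Phi$ with those of the plateau. Set $U=\sqrt\rho\,e^{\ii\theta}$, where
\begin{equation}
\label{mix}
\lambda=\tanh^2(\delta_Mz),\qquad\rho=\lambda|\Phi|^2+(1-\lambda)a_*^2,\qquad\theta=\int_0^x\frac{\lambda\operatorname{Im}(\Phi^*\Phi_x)}{\rho}\,dx .
\end{equation}
Since $\rho>0$, the path is smooth. It satisfies $U^*U_x=\lambda\Phi^*\Phi_x$, and hence the familiar convexity inequality for the kinetic energy,
$$
|U_x|^2=\lambda^2|\Phi|^2|\Phi_x|^2/\rho\le\lambda|\Phi_x|^2 .
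$$
Subtracting $\lambda$ times the identity \eqref{bal} for $\Phi$ from the same identity for $U$ gives
$$
-2\re(U^*\G[U])\ge F(\rho)-\lambda F(|\Phi|^2)-\lambda'(|\Phi|^2-a_*^2).
$$

Write $|\Phi|^2=(\varepsilon/\mu)(\frac12+s)$ with $s\ge-\frac12$, so that $\rho=(\varepsilon/\mu)(\frac12+\lambda s)$. With $\hat\delta=\delta\mu/\varepsilon^2$,
$$
F(|\Phi|^2)=\frac{2\varepsilon^3}{\mu^2}\Big[\frac18-\frac{\hat\delta}2+\Big(\frac14-\hat\delta\Big)s-\frac{s^2}2-s^3\Big].
$$
Condition \eqref{max} means $\frac18-\frac{\hat\delta}2>\frac1{32}$, and $\lambda'=2\delta_M\sqrt\lambda(1-\lambda)$. Therefore
\begin{gather*}
-2\re(U^*\G[U])\ge\frac{2\varepsilon^3}{\mu^2}(1-\lambda)\,\Pi,\\
\Pi=\frac1{32}-\frac3{16}\sqrt\lambda\,s+\frac\lambda2s^2+\lambda(1+\lambda)s^3 .
\end{gather*}
For $s\ge0$, drop the cubic term and minimize over $\sqrt\lambda\,s$. This gives $\Pi\ge\frac1{32}-\frac9{512}>0$. For $-\frac12\le s\le0$, comparison term by term gives
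$$
\Pi\ge\lambda\Big(\frac1{32}-\frac{3s}{16}+\frac{s^2}2+2s^3\Big)=\lambda\Big(s+\frac12\Big)\Big(2s^2-\frac s2+\frac1{16}\Big)\ge0 .
$$
So $U$ is admissible. Since $U(0)=a_*$ and $|U(Z)|\ge\tanh(\delta_MZ)|\Phi(Z)|$, Lemma~\ref{l3} yields \eqref{tanh}.

If $\Phi$ exists for all $z\le0$, apply \eqref{tanh} on $[-Z,0]$, let $Z\to\infty$, and use Lemma~\ref{l3}(b). Every point of an attractor lies on such a solution, because $S_1\mathcal{A}=\mathcal{A}$. The basin is an open set containing that point, so it contains an output. \epf

The approximation does not use stability of the target. It applies equally to unstable solitons and to periodic or chaotic regimes sustained by a permanent potential, such as those reported in Ref.~\cite{KT}. For regimes of growing energy, such as a pulse with moving fronts, Eqs.~\eqref{en} and \eqref{tanh} show that the distance from $\Phi(Z)$ to the set of outputs is at most
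$$
2\|\Phi(0)\|\,e^{-(\delta+\varepsilon^2/8\mu)Z}.
$$
By Lemma~\ref{l1}, a transition into a basin survives small changes of the input and uniformly small changes of the potential on $[0,Z]$.

\subsection{\label{steady}Transitions from stationary and moving solitons}
A \textit{steady soliton} is a free solution $e^{\ii\omega z}\phi(x-cz)$ with $0\ne\phi\in H^2$, where $c=0$ is allowed. It is \textit{linearly stable} if, in the frame that moves and rotates with it, the spectrum of the linearization consists of a zero eigenvalue of algebraic multiplicity two and a set whose real parts have a negative upper bound. The two zero modes are $\ii\phi$ and $\phi'$.

We use the standard persistence and stability theory of such waves \cite{Henry,Sandstede}. After a small change of $\delta$, a linearly stable soliton continues to a nearby steady soliton. The translates and phase rotations of the new soliton attract an $H^1$ neighborhood whose size is uniform in the change.

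\begin{theorem}\label{t2}
For any coefficients satisfying \eqref{max}, every linearly stable steady soliton is switchable, and so is every state in its basin. Each of them can therefore be sent into the basin of any attractor.
\end{theorem}
\pf Increase the absorption to $\delta+\gamma$ with $\gamma>0$ small, and let $\phi$, $c$, $\omega$ describe the continued soliton. The solution of the modified equation that starts from the given soliton approaches the translates and rotations of $\phi$. It is an admissible path for the original equation, since $\G[U]=-\gamma U$. By Lemmas~\ref{l3} and \ref{l4}, it suffices to prove that $\phi$ is switchable. The claim about the basin then follows from Lemma~\ref{l4} as well. We shall insert a long plateau into $\phi$.

\textit{Choice of the insertion point.} Where $\phi\ne0$, write $\phi=e^{u+\ii\theta}$. Put $v=\beta u'-b\theta'$ and $\kappa=|\alpha|^2/b^2>1$. Eliminating $\theta'$ gives
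\begin{align}
H[\phi]&\equiv\re\frac{\alpha\phi''+c\phi'}{\phi}+g(|\phi|^2)-\gamma\nonumber\\
&=v'+(c+2\kappa v)u'-\kappa\beta u'^2+\Gamma,\label{H}
\end{align}
where $\Gamma=g(e^{2u})-\gamma-\beta v^2/b^2$. The soliton equation implies $H[\phi]=0$. Multiply by $e^{2\kappa u}$ and integrate over a maximal interval on which $\phi\ne0$. The first two terms of \eqref{H} give the derivative of $e^{2\kappa u}(v+c/2\kappa)$. This function vanishes at both ends, since $|\phi v|\le|\alpha||\phi'|$ and $\phi\to0$ there. Hence
$$
\int e^{2\kappa u}\,\Gamma=\kappa\beta\int e^{2\kappa u}u'^2>0 .
$$
After a translation, $\phi\ne0$ and $\Gamma>0$ on some interval $[-\sigma,\sigma]$. There $g(|\phi|^2)>0$, so $|\phi|>h$ for some $h\in(a_-,a_+)$.

\textit{Stretching.} Let $\psi$ be smooth and nondecreasing, with $\psi(y)=\operatorname{sgn}y$ for $|y|\ge\sigma/2$. For $l\ge0$ introduce the coordinate $\xi=y+l\psi(y)$. For $|y|\le\sigma$ define $\phi_l=e^{u_l+\ii\theta_l}$ by
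$$
u_l(\xi)=u(y),\qquad v_l(\xi)=v(y),\qquad b\theta_l'=\beta u_l'-v_l,
$$
with $\theta_l=\theta(0)$ at $y=0$. For $\sigma/2\le\pm y\le\sigma$ this gives $\phi_l(\xi)=e^{\ii\vartheta_\pm(l)}\phi(\xi\mp l)$ with real $\vartheta_\pm$. We extend $\phi_l$ to $|y|>\sigma$ by the same formula. The result is smooth in $(\xi,l)$, and $\phi_0=\phi$.

Let $w=dy/d\xi\in(0,1]$. For $|y|\le\sigma$, Eq.~\eqref{H} and $H[\phi]=0$ give
$$
H[\phi_l]=(1-w)\big(\Gamma+w\kappa\beta u'^2\big)\ge0,
$$
with $\Gamma$ and $u'$ evaluated at $y$. For $|y|>\sigma$ we have $H[\phi_l]=0$ wherever $\phi_l\ne0$.

\textit{Slow separation of the two halves.} Fix $l_0=\sqrt\beta\,\ell(h)/2$ and a smooth $B\ge0$ with $B(\xi)=|\xi|$ for $|\xi|\ge\sigma$. For small $\tau>0$ put
$$
U=e^{-\tau B(\xi)/2\alpha}\phi_l(\xi),\qquad\xi=x-cz,\qquad l=\tau z\in[0,l_0].
$$
Where $U\ne0$,
$$
\re\frac{\G[U]}U=-H[\phi_l]-\gamma+g(|\phi_l|^2)-g(|U|^2)+\tau\re\frac{\partial_l\phi_l+B'\phi_l'}{\phi_l}+O(\tau),
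$$
with a uniform remainder. For $|y|\ge\sigma$ the last fraction equals $\ii\vartheta_\pm'(l)$. On the compact set $|y|\le\sigma$, $0\le l\le l_0$, it is bounded. Also $|U|-|\phi_l|\to0$ uniformly as $\tau\to0$, because $\phi$ vanishes at infinity. Thus $U$ is admissible for small $\tau$.

Finally, $|U(0)|\le|\phi|$, and for small $\tau$ the end of the path satisfies $|U|\ge h$ on $|\xi|\le l_0$. Lemmas~\ref{l3} and \ref{l4} complete the proof. \epf

\subsection{\label{chaos}Transitions from pulsating and chaotic solitons}
For any $\beta$, a pulsating or chaotic soliton is switchable if one of its cross sections passes the explicit test of Lemma~\ref{l4} and Eq.~\eqref{ell}. When the diffusion is weak, no test is needed. Stable pulses are found numerically down to $\beta=0$ \cite{Sakaguchi}, so this regime is of physical interest.

\begin{theorem}\label{t3}
Fix $D,\delta,\varepsilon,\mu,\nu$ satisfying \eqref{max}. There is $\beta_0>0$ such that, for $0<\beta<\beta_0$, every $\Psi_0\in L^2$ is switchable or satisfies $\|S_z\Psi_0\|\to0$. Consequently, every state in the basin of a nonzero attractor can be sent into the basin of any other attractor by a smooth real potential of compact support.
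\end{theorem}
\pf We assume $\beta\le|b|/8$. All constants below are positive and independent of $\beta$ and $\Psi_0$. Put $\Lambda=|\alpha|/\sqrt{2\beta\delta}$, which is of order $\beta^{-1/2}$. We first show that a small amount of light in a window of length $\Lambda$ makes a state switchable. We then show that a solution which never has this amount decays.

\textit{Smoothing.} Let $\Phi\in\R(\Psi_0)$, let $I$ be an interval of length $\Lambda$, and suppose that
$$
m=\int_I\min(|\Phi|,a_*)^{7/4}dx>0 .
$$
We may center $I$ at the origin. Let $k$ be the root of larger modulus of $4\beta k^2+bk+3\beta=0$. It is real, and $b^2/8\beta\le-bk\le b^2/4\beta$. Hence $\tilde\beta=\beta-bk$ is of order $1/\beta$. For a field with the logarithmic chirp of Ref.~\cite{PS}, $U=e^{(1+\ii k)u}$, our choice of $k$ gives
$$
\re\frac{\alpha U_{xx}}U=\tilde\beta u_{xx}+(\beta-\beta k^2-2bk)u_x^2=\tilde\beta\Big(u_{xx}+\frac74u_x^2\Big).
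$$
Let $w=e^{7u/4}$ solve the linear problem
$$
w_z=\tilde\beta w_{xx}-\tfrac74\delta w,\qquad w(0)=\min(|\Phi|,a_*)^{7/4}1_I,
$$
and set $U=0$ where $w=0$. Then $|U(0)|\le|\Phi|$ and $|U|\le a_*$. For $z>0$ we have $w>0$ and $\re(\G[U]/U)=-\delta-g(|U|^2)\le0$, so $U$ is admissible. The heat kernel at $z=1$ gives
\begin{equation}
\label{gauss}
|U(x,1)|\ge c_0\big(m\sqrt\beta\big)^{4/7}e^{-C_0\beta x^2}.
\end{equation}

\textit{Focusing.} Fix $h\in(a_-,a_*)$. Choose $T\ge8b^2C_0$ so large that $a_*e^{-\ell(h)^2/16T}\ge h$, and assume $\beta T\le|b|$. The converging Gaussian beam
$$
V=Ae^{-\delta z}\sqrt{\frac{t(0)}{t(z)}}\,e^{-x^2/4t(z)},\qquad t(z)=\beta T-\ii b+\alpha z,
$$
solves $V_z=\alpha V_{xx}-\delta V$. Choose $A>0$ so that the maximum of $|V(0,z)|$ over $0\le z\le1$ equals $a_*$. Then $V$ is admissible on $[0,1]$. Since $t(1)=\beta(T+1)$,
$$
A\le a_*e^\delta\sqrt{\beta(T+1)/|b|},\qquad|V(x,0)|\le Ae^{-\beta Tx^2/8b^2}\le Ae^{-C_0\beta x^2}.
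$$
There is therefore a constant $C_1$ such that $|V(x,0)|$ lies below the right side of \eqref{gauss} whenever $m\ge C_1\beta^{3/8}$. At the $z$ where the maximum is attained, $|V|\ge a_*e^{-x^2/4\beta T}$, because $\re(1/t)\le1/\re t\le1/\beta T$. Lemmas~\ref{l3} and \ref{l4} now show that
\begin{equation}
\label{crit}
m\ge C_1\beta^{3/8}\quad\Longrightarrow\quad\Psi_0\text{ is switchable}.
\end{equation}

\textit{Local energy.} Suppose that $\Psi_0$ is not switchable. Put $\Psi=S_z\Psi_0$ and $\rho=|\Psi|^2$. For $\varphi(x,z)\ge0$ define
$$
\langle\varphi\rangle=\limsup_{z\to\infty}\,\sup_y\int_z^{z+1}\!\!\int_y^{y+\Lambda}\varphi\,dx\,dz' .
$$
As in Ref.~\cite{MS}, we use weighted energies, here $E_y=\int\zeta_y\rho\,dx$ with $\zeta_y=e^{-|x-y|/\Lambda}$. The choice of $\Lambda$ gives $2|\alpha||\Psi||\Psi_x|/\Lambda\le2\beta|\Psi_x|^2+\delta\rho$. Equation~\eqref{bal} then yields
\begin{equation}
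\label{loc}
E_y'+\delta E_y+\mu\int\zeta_y\rho^3dx\le\int\zeta_y(2\varepsilon\rho^2-\mu\rho^3)\,dx\le C\int\zeta_y\min(|\Psi|,a_*)^p\,dx
\end{equation}
for both $p=7/4$ and $p=5/2$. The right side is bounded, so the integrals of $\rho+\rho^3$ over all $\Lambda\times1$ cells are bounded. Define
$$
X=\limsup_{z\to\infty}\,\sup_yE_y+\langle\rho^3\rangle .
$$
Integrate \eqref{loc} first with the factor $e^{\delta z}$ and then over unit intervals. This gives $X\le C\langle\min(|\Psi|,a_*)^p\rangle$. Using \eqref{crit} for $p=7/4$, we obtain
\begin{equation}
\label{two}
X\le C\beta^{3/8},\qquad X\le C\langle|\Psi|^{5/2}\rangle .
\end{equation}

\textit{Dispersion.} The Green function $K$ of $\partial_z-\alpha\partial_x^2+\delta$ satisfies
$$
|K(x,z)|=(4\pi|\alpha|z)^{-1/2}\exp\Big(-\delta z-\frac{x^2}{8\delta\Lambda^2z}\Big).
$$
Divide the half-plane $z>0$ into $\Lambda\times1$ cells. Rescaling $x$ by $\Lambda$ shows that the $L^{5/2}$ norms of $K$ on these cells sum to at most $C\Lambda^{2/5}$. The singularity at the origin is integrable, since $\int|K|^{5/2}dx\le C\Lambda z^{-3/4}$.

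In Duhamel's formula for $\Psi$, the linear term tends to zero uniformly. The nonlinear term is the convolution of $K$ with $(f(\rho)+\delta)\Psi$, whose modulus is at most $C(\rho+\rho^3)$. Apply Young's inequality $L^{5/2}*L^1\subset L^{5/2}$ to the part of $K$ in each cell and sum. Dominated convergence in this sum allows us to take $z\to\infty$, and we find
$$
\langle|\Psi|^{5/2}\rangle\le C\Lambda\langle\rho+\rho^3\rangle^{5/2}\le C\beta^{-1/2}X^{5/2}.
$$
Together with \eqref{two}, this gives
$$
X\le C\beta^{-1/2}\big(\beta^{3/8}\big)^{3/2}X=C\beta^{1/16}X .
$$
Hence $X=0$ for small $\beta$.

Thus the largest energy $E_{\rm loc}(z)$ contained in a unit interval tends to zero. Summing the Sobolev inequality over unit intervals gives $\int\rho^2dx\le CE_{\rm loc}(E+\|\Psi_x\|^2)$. By Eq.~\eqref{en}, $E'\le-\delta E$ for large $z$, so $E\to0$.

A state in the basin of a nonzero attractor does not decay. It is therefore switchable, and Theorem~\ref{t1} applies. \epf

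Inequality \eqref{loc} holds for every real potential and bounds $E_y(z)$ by $\max\{E_y(0),C\Lambda\}$. So even a switchable input cannot reach all states, and some restriction on the target in Theorem~\ref{t1} is necessary.

\subsection{\label{wells}Transitions induced by two potential wells}
So far the transverse profile of the potential has been arbitrary. We now restrict it to two wells of the shape used in Ref.~\cite{KT},
\begin{equation}
\label{Qw}
Q(x,z)=M\sum_{j=1}^2\tanh\big(q_j(z)s_j(x)\big),\qquad s_j(x)=\frac1{\sqrt{(x-x_j)^2+d_j^2}} .
\end{equation}

\begin{theorem}\label{t4}
Fix any $x_1\ne x_2$ and $d_1,d_2>0$. Let $\Psi(Z)$ be an output of $\Psi_0$, and let $\eta>0$. For every sufficiently large $M$ there are piecewise constant $q_1,q_2:[0,Z]\to[-1,1]$ such that the potential \eqref{Qw} sends $\Psi_0$ to within $\eta$ of $\Psi(Z)$ in $L^2$. Hence two wells perform all the transitions of Theorems~\ref{t1}--\ref{t3}.
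\end{theorem}
\pf We first show that the profiles $\tanh(qs_j)$, with $|q|\le1$ and $j=1,2$, span a dense subspace of $C_0(\mathbb{R})$. Suppose that a finite signed measure annihilates them. All odd Taylor coefficients of $\tanh$ are nonzero, so the measure annihilates every odd power of $s_j$. By the Weierstrass theorem, it annihilates every function in $C_0(\mathbb{R})$ that is even about $x_j$. It therefore changes sign under reflection about either center, and so has period $2|x_1-x_2|$. A finite periodic measure is zero. Density follows from the Hahn-Banach theorem.

By Lemma~\ref{l1}, with an error below $\eta/2$ we can replace the given potential by a potential $\tilde Q$ that is piecewise constant in $z$ and equals a finite sum $\sum_kc_kT_k(x)$ of these profiles on each piece. The profiles are odd in $q$, so we may take $c_k\ge0$. Let $M$ exceed $\sum_kc_k$ on every piece.

We now use the fast switching of relaxed control theory \cite{Gam}. Divide each piece into $n$ equal periods. In each period apply $MT_k$ for the fraction $c_k/M$ of its length, for each $k$ in turn, and zero for the remainder. The resulting potential $Q_n$ has the form \eqref{Qw}. The function $A_n=\int_0^z(Q_n-\tilde Q)\,dz'$ and its first two $x$ derivatives are uniformly $O(1/n)$, and $A_n=0$ at $z=0$ and $z=Z$. If $\tilde\Psi$ is the solution with potential $\tilde Q$, then $U=e^{\ii A_n}\tilde\Psi$ satisfies
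$$
|\G[U]-\ii Q_nU|\le C(|\tilde\Psi|+|\tilde\Psi_x|)/n .
$$
Lemma~\ref{l1} with $n$ large finishes the proof. \epf

The corresponding statement for one well is false. A single well centered on an even input preserves parity, so it cannot approximate a waveform that is not even.

\section{\label{concl}Conclusions}
We have proved that a real potential can send any switchable input into the basin of any attractor of the cubic-quintic CGLE, provided that $16\delta\mu<3\varepsilon^2$. The input is first spread into a plateau, and the target is then grown inside it along the explicit path \eqref{mix}. All linearly stable stationary and moving solitons are switchable. For weak diffusion so is every state that does not decay, and then all transitions between nonzero attractors are possible and invertible. Two fixed wells suffice in each case.

Some cases of the assertion of Ref.~\cite{KT} remain open. We have not evaluated $\beta_0$ and do not claim that it exceeds the values of $\beta$ used there. For $\beta\ge\beta_0$ the targets are still arbitrary, but a pulsating or chaotic input is covered only if it passes the test of Lemma~\ref{l4}. The range $3/16\le\delta\mu/\varepsilon^2\le1/4$ is not treated; above it every solution decays, by Eq.~\eqref{en}. Finally, our potentials may be strong and rapidly varying, and the least strength needed for a given transition is unknown.

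\end{document}
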